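\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathcal{E}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{The exact domain of the lattice theorem for envy-free matchings with contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Envy-free allocations in a many-to-many market with contracts are known to form a lattice when doctors have substitutable choice functions and hospitals have responsive preferences. We replace these hypotheses by conditions that are necessary and sufficient in the maximal-domain sense. Doctors must be substitutable, and the fairness standard of each hospital must have a closure property, which we make explicit for the usual notions of envy. We then give a notion of envy that agrees with the usual one for responsive hospitals and extends the lattice and its vacancy chain dynamics to all substitutable hospitals. Finally, we compute meets in polynomial time and list all envy-free allocations with polynomial delay, which answers a question of Bonifacio, Gui\~naz\'u, Juarez, Neme and Oviedo.
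\end{abstract}

\section{Introduction}

An allocation of contracts between doctors and hospitals is envy-free if no doctor has a justified claim to a position held by someone else, although some positions may be vacant.

\citet{BGJNO} prove that envy-free allocations form a lattice under Blair's order when doctors are substitutable and hospitals are responsive. In this paper, we determine how far that theorem extends. We start from consistent choice functions for doctors and arbitrary strict preferences for hospitals. Without responsiveness there are several reasonable ways to say that envy is justified, so we let each hospital have its own \emph{standard}: a rule that says whether its staff is fair, given the contracts that doctors would like to sign with it.

Our main result is that the lattice theorem holds if doctors are substitutable and standards are \emph{closed}, and that a single agent who violates the relevant condition destroys it in some otherwise elementary market. Two consequences describe the hospital side. If envy is judged by the hospital's ranking of individual contracts, responsiveness can be replaced by the requirement that a hospital willing to keep a staff is willing to keep any part of it. If envy is judged by whether a replacement would benefit the hospital, the domain includes non-responsive hospitals with diminishing returns, but excludes some substitutable ones.

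Neither of these two notions is satisfactory for all substitutable hospitals: the first may exclude stable allocations, and the second may not give a lattice. We define a third one that avoids both defects and reduces to them under responsiveness. We also give an algorithm that lists all envy-free allocations, a problem left open by \citet{BGJNO}. It has polynomial delay, whereas listing the stable allocations may take exponentially many queries even if there are only two.

The lattice of envy-free matchings goes back to \citet{WR}, and its link with vacancy chains to \citet{BRR}. The closest later results are those of \citet{Yang} and \citet{BJM}. With both sides substitutable, they obtain a lattice and a Tarski operator for \emph{quasi-stable} allocations. Quasi-stability tolerates some justified envy, even at responsive hospitals, so their lattice is a different one. Both lattice theorems are cases of the sufficiency part of ours, whose proof adapts their argument based on sets of desired contracts. These papers do not give converses. For many-to-one markets with priorities, \citet{KK} show that constraints closed under subsets are exactly those that guarantee a student-optimal fair matching. Our condition for the ranking notion is theirs. Justified envy under arbitrary hospital preferences is studied by \citet{RRS}, from whom we take the idea of testing a replacement \citep[see also][]{Yokoi}. We understand necessity as in the maximal-domain results on the existence of stable allocations \citep[for example,][]{HK}.

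Section \ref{model} sets out the model. Section \ref{results} states the results, and Section \ref{conclusion} discusses their scope. Proofs are in the Appendix.

\section{Model and preliminaries}\label{model}

There are finite sets $D$ of doctors, $H$ of hospitals and $X$ of contracts. Contract $x$ names a doctor $x_D$ and a hospital $x_H$. For $S\subseteq X$, the contracts in $S$ that name agent $a$ form the set $S_a$. We write $S+x$ for $S\cup\{x\}$ and $S-x$ for $S\setminus\{x\}$.

Doctor $d$ has a choice function $C_d$, where $C_d(S)\subseteq S_d$ has at most one contract with each hospital. We always assume \textbf{consistency}: $C_d(S)\subseteq S'\subseteq S$ implies $C_d(S')=C_d(S)$. Hospital $h$ has a strict preference $\succ_h$ over the subsets of $X_h$, and $C_h(S)$ is its best subset of $S_h$. Thus $C_h$ is also consistent. We write $x\succ_h y$ for $\{x\}\succ_h\{y\}$, and put $C_D(S)=\bigcup_d C_d(S)$ and $C_H(S)=\bigcup_h C_h(S)$.

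Agent $a$ is \textbf{substitutable} if $C_a(S)\cap S'\subseteq C_a(S')$ whenever $S'\subseteq S$. With consistency, this gives path independence: $C_a(S\cup S')=C_a(C_a(S)\cup S')$. A doctor has \textbf{unit demand} if she chooses the first available contract, if any, from an ordered list of acceptable ones. A hospital is \textbf{responsive} with quota $q$ if sets larger than $q$ are worse than $\emptyset$ and, among the other sets, replacing $y$ by $x$ is an improvement exactly when $x\succ_h y$, and adding $x$ is an improvement exactly when $x\succ_h\emptyset$. It chooses its best acceptable contracts, up to $q$.

An \textbf{allocation} is a set with at most one contract for each doctor-hospital pair. A \textbf{team} of $h$ is an allocation $Y\subseteq X_h$ with $C_h(Y)=Y$. The contracts \textbf{desired} at $S\subseteq X$ are those in
\[
\Gamma(S)=\{x\in X: x\in C_D(S+x)\}.
\]
An allocation $Y$ is \textbf{stable} if $C_D(Y)=C_H(Y)=Y$ and no contract blocks it, that is, no $x\in\Gamma(Y)\setminus Y$ satisfies $x\in C_H(Y+x)$. The set of stable allocations is $\St$. Following \citet{Blair}, $Y$ \textbf{dominates} $Y'$, written $Y\succeq_D Y'$, if $C_D(Y\cup Y')=Y$. This relation is defined doctor by doctor, and is antisymmetric even without substitutability.

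\begin{definition}
A \textbf{standard} for $h$ is a set $\F_h$ of pairs $(Y,A)$, with $Y$ a team and $Y\subseteq A\subseteq X_h$, that contains $(\emptyset,A)$ for every $A\subseteq X_h$. If $(Y,A)\in\F_h$, we say that $Y$ is \textbf{fair in} $A$. An allocation $Y$ is \textbf{envy-free} if $C_D(Y)=Y$ and $Y_h$ is fair in $\Gamma(Y)_h$ for each $h$. The set of envy-free allocations is $\E$.
\end{definition}

A standard is \textbf{pairwise} if it arises from a relation ``$x$ challenges $Y$'', defined for non-empty teams $Y$ and $x\in X_h\setminus Y$, such that $x$ challenges $\{y\}$ exactly when $x\succ_h y$. A team $Y\subseteq A$ is then fair in $A$ if no $x\in A\setminus Y$ challenges it. The main examples are:
\begin{enumerate}[(i)]
\item the \textbf{ranking standard}, in which $x$ challenges $Y$ if $x\succ_h y$ for some $y\in Y$;
\item the \textbf{replacement standard}, in which $x$ challenges $Y$ if $Y-y+x\succ_h Y$ for some $y\in Y$.
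\end{enumerate}
For responsive hospitals these coincide and give the definition of \citet{BGJNO}. Responsive hospitals use this standard unless we say otherwise. Under the \textbf{quasi-stable standard}, a team $Y$ is fair in $A$ if $Y\subseteq C_h(A)$. All three standards agree for a responsive hospital with quota one.

\section{Results}\label{results}

We first characterize the domain of the lattice theorem. We then treat re-equilibration with substitutable hospitals, and finally computation.

\subsection{When envy-free allocations form a lattice}

Define the product of two pairs by
\[
(Y,A)*(Y',A')=\bigl((Y\cup Y')\cap A\cap A',\ A\cap A'\bigr).
\]
It pools two staffs and keeps the contracts that are desired in both situations. When a doctor has several contracts with $h$, not every two pairs can arise in the same market. A \textbf{ladder} for $h$ consists of a linear order on $X_d\cap X_h$ for each doctor $d$, such as an ordering by decreasing salary. A pair $(Y,A)$ \textbf{fits} the ladder if each $A_d$ is an initial segment of the order for $d$, and each $y\in Y$ is the last element of $A_{y_D}$. If two pairs fit a ladder, so does their product, whose first component is therefore an allocation.

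\begin{definition}
A standard is \textbf{closed} if it contains the product of any two of its pairs that fit a common ladder.
\end{definition}

Call $h$ \textbf{simple} if $X_h$ has at most one contract with each doctor. In that case the ladder imposes no restriction.

In the following theorem, a market \emph{containing} an agent leaves that agent's contracts, choice function or preference, and standard unchanged.

\begin{theorem}\label{main}
\begin{enumerate}[(i)]
\item If all doctors are substitutable and all standards are closed, then $(\E,\succeq_D)$ is a lattice, with join $Y\vee Y'=C_D(Y\cup Y')$.
\item If the standard of $h$ is not closed, then $(\E,\succeq_D)$ is not a lattice in some market containing $h$ in which all doctors have unit demand and all other hospitals are responsive with quota one.
\item If doctor $d$ is not substitutable, then $(\E,\succeq_D)$ is not a lattice in some market containing $d$ in which there is one other doctor, who has unit demand, and all hospitals are responsive with quota at most two.
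\end{enumerate}
\end{theorem}

\begin{corollary}
Take a class of doctors that includes those with unit demand, and a class of hospitals that includes the responsive ones with quota at most two. Then $\E$ is a lattice in every market formed from these classes if and only if all the doctors are substitutable and all the standards are closed.
\end{corollary}

Closedness can be read from preferences. Say that $h$ is \textbf{hereditary} if every subset of a team is a team. Substitutable hospitals are hereditary. Say that $h$ is \textbf{priority-based} if it is hereditary and its ranking and replacement standards coincide.

\begin{theorem}\label{explicit}
\begin{enumerate}[(i)]
\item A pairwise standard is closed if and only if $h$ is hereditary and, for all teams $Z\subseteq Y$ and all $x\in X_h\setminus Y$,
\begin{equation}\label{mono}
x\text{ challenges }Z\ \Longrightarrow\ x\text{ challenges }Y.
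\end{equation}
In particular, the ranking standard is closed if and only if $h$ is hereditary.
\item The replacement standard is closed if $h$ is priority-based. The converse holds if $h$ is simple.
\item The quasi-stable standard is closed if $h$ is substitutable. The converse holds if $h$ never chooses two contracts with the same doctor.
\end{enumerate}
\end{theorem}

When each pair of agents has at most one contract, the proof of Theorem \ref{main} (iii) uses only quota one. Thus substitutability on both sides is also necessary, in the same sense, for the quasi-stable lattice of \citet{BJM}.

The next two examples show that the domain for the replacement standard goes beyond responsiveness but does not cover substitutability.

\begin{example}
Let $h$ maximize $f(\sum_{y\in Y}v_y)-w|Y|$, where $f$ is strictly increasing and concave, $v_y>0$, and there are no ties. Replacing $y$ by $x$ is an improvement exactly when $v_x>v_y$. The marginal contribution of a contract does not fall when others are removed, so $h$ is hereditary. Hence $h$ is priority-based. With $f(t)=\sqrt t$, $w=0.3$ and $(v_a,v_b,v_c)=(100,2,1)$, we have $C_h(\{b,c\})=\{b,c\}$ and $C_h(\{a,b,c\})=\{a\}$. No responsive hospital chooses in this way.
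\end{example}

\begin{example}\label{failure}
Let $a,b,c$ be contracts of $h$ with three unit-demand doctors, and let
\[
\{a,b\}\succ_h\{a\}\succ_h\{b,c\}\succ_h\{c\}\succ_h\{b\}\succ_h\emptyset,
\]
with the other sets unacceptable. This hospital is substitutable: $a$ and $c$ compete for one position, and $b$ fills another. The doctors of $a$ and $b$ prefer contracts $a'$ and $b'$ with two other hospitals. Every contract is acceptable to both parties.

Under the replacement standard, $\{a,b\}$ and $\{a'\}$ are envy-free, and so are their upper bounds $\{a',b,c\}$ and $\{a',b'\}$. A join would have to equal $\{a',b\}$, but $c$ challenges $\{b\}$. Thus $\E$ is not a lattice. Under the ranking standard $\E$ is a lattice, but it omits the stable allocation $\{a,b\}$.
\end{example}

\subsection{Re-equilibration with substitutable hospitals}

In Example \ref{failure}, the difficulty comes from comparing contracts that do not compete. The next result says which comparisons have to be abandoned.

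\begin{proposition}\label{limits}
Let $h$ be simple and have a closed standard. Suppose that stable allocations are envy-free in every market in which $h$ is the only hospital. Then:
\begin{enumerate}[(i)]
\item every team that is fair in $A$ is contained in $C_h(A)$;
\item $h$ is substitutable;
\item if $h$ chooses $y$ and rejects $x$ from some set, then $\{y\}$ is fair in $\{x,y\}$.
\end{enumerate}
\end{proposition}

All the other comparisons can be kept, for every substitutable hospital. For $x,y\in X_h$, write $x\rhd y$ if $x\succ_h y$ and $h$ never chooses $y$ while rejecting $x$. This relation is acyclic.

\begin{definition}
Under the \textbf{revealed standard}, a team $Y$ is fair in $A$ if $Y\subseteq C_h(A)$ and there are no $x\in A\setminus Y$ and $y\in Y$ with $x\rhd y$.
\end{definition}

For $Y\in\E$, let $O(Y)$ be the set of $\rhd$-maximal elements of $C_H(\Gamma(Y))\setminus Y$, and put
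\[
\T(Y)=C_D(Y\cup O(Y)).
\]
This is one round of a vacancy chain. Hospitals offer the contracts they wish to add, postponing those over which another has precedence, and doctors choose.

\begin{theorem}\label{tarski}
Suppose that all agents are substitutable and all hospitals use the revealed standard. Then:
\begin{enumerate}[(i)]
\item the standards are closed, and $\E$ is a lattice that contains $\St$;
\item $\T$ is an isotone map from $\E$ to $\E$, and $\T(Y)\succeq_D Y$;
\item the set of fixed points of $\T$ is $\St$, and iterating $\T$ from $Y\in\E$ leads to the least stable allocation that dominates $Y$;
\item if hospitals are responsive, $\E$ and $\T$ are the lattice and the operator of \citet{BGJNO}.
\end{enumerate}
\end{theorem}

The limit in (iii) is the one reached by the process of \citet{Yang}. Here the intermediate allocations are envy-free as well as quasi-stable.

\subsection{Computing the lattice}

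A \textbf{dismissal rule} for $h$ receives an allocation $Y$ and a set $A$ with $Y\subseteq A\subseteq X_h$. It either reports that $Y$ is fair in $A$, or names some $y\in Y$ that lies in no subset of $Y$ that is fair in $A$. Every closed standard has such a rule (Lemma \ref{dismiss}). For a closed pairwise standard, and hence for a responsive hospital, it suffices to name the worst contract of an unfair $Y$. For a substitutable hospital with the quasi-stable standard, name a contract outside $C_h(A)$. With the revealed standard, name such a contract or a $y$ with $x\rhd y$ for some $x\in A\setminus Y$.

A \emph{query} is one evaluation of a choice function or of a dismissal rule. Let $n=|X|$, and ignore agents without contracts.

\begin{theorem}\label{compute}
Suppose that all doctors are substitutable and all standards are closed.
\begin{enumerate}[(i)]
\item The meet of two envy-free allocations can be found with $O(n^2)$ queries.
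\item The set $\E$ can be listed without repetition, with $O(n^4)$ queries before the first output, between consecutive outputs, and after the last.
\end{enumerate}
The memory used and the remaining work per output are polynomial in $n$.
\end{theorem}

Our last result shows that the conclusion of Theorem \ref{main} (i) cannot be strengthened by any identity that fails in some finite lattice. It also shows that Theorem \ref{compute} (ii) has no counterpart for $\St$.

\begin{proposition}\label{universal}
Consider markets with two substitutable doctors and responsive hospitals with quota one.
\begin{enumerate}[(i)]
\item Every finite lattice is isomorphic to an interval of $\E$ in such a market, and the interval can be taken to be $\St$.
\item For each $k\ge1$, any deterministic algorithm that lists $\St$ by means of queries makes at least $\binom{2k}{k}$ of them in some such market with $n=8k$ and $|\St|=2$.
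\end{enumerate}
\end{proposition}

That every finite lattice is a lattice of stable matchings is due to \citet{EF}, and \citet{Danilov} gives a short proof for all complete lattices. Part (i) adds the restriction on the market and the position of $\St$ inside $\E$.

\section{Concluding remarks}\label{conclusion}

Of the two hypotheses in the lattice theorem of \citet{BGJNO}, substitutability of doctors cannot be weakened, while responsiveness of hospitals can be replaced by closedness and by nothing weaker. These are statements about domains: a particular market may violate the conditions and still have a lattice. Theorem \ref{main} and Theorem \ref{explicit} (i) allow any number of contracts per pair, but we have proved Proposition \ref{limits} and the converse in Theorem \ref{explicit} (ii) only for simple hospitals. We also leave open which lattices occur as the whole of $\E$ when hospitals are responsive.

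\section*{Appendix}

We begin with two lemmata. The first is used throughout, often without mention.

\begin{lemma}\label{basic}
Suppose that all doctors are substitutable.
\begin{enumerate}[(i)]
\item $S\cap\Gamma(S)=C_D(S)$ and $\Gamma(C_D(S))=\Gamma(S)$. If $S\subseteq S'$, then $\Gamma(S')\subseteq\Gamma(S)$.
\item On $\{Y:C_D(Y)=Y\}$, the relation $\succeq_D$ is a partial order with join $C_D(Y\cup Y')$.
\item Each $h$ has a ladder that $(C_D(S)_h,\Gamma(S)_h)$ fits for every $S\subseteq X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The three claims follow, respectively, from the definition of $\Gamma$, path independence and substitutability.

(ii) If $Y\succeq_D Y'\succeq_D Y''$, path independence gives
\[
C_D(Y\cup Y'')=C_D(Y\cup Y'\cup Y'')=C_D(Y\cup Y')=Y,
\]
so the relation is transitive. For any $Y$ and $Y'$, the set $Z=C_D(Y\cup Y')$ dominates both by consistency. If $W$ dominates both, then $C_D(W\cup Z)=C_D(W\cup Y\cup Y')=C_D(W\cup Y')=W$.

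(iii) Order $X_d\cap X_h$ by repeatedly removing the contract that $d$ chooses from what remains. Once she chooses nothing, order the rest arbitrarily. Let $x$ precede $y$. By consistency, $y\notin C_d(\{x,y\})$, so by substitutability $y$ is never chosen from a set containing $x$. In particular, $x\in C_D(S)$ implies $y\notin\Gamma(S)$. It remains to exclude that $y\in\Gamma(S)$ and $x\notin\Gamma(S)$. In that case $x\notin C_d(S+x+y)$ by substitutability. Consistency gives $C_d(S+x+y)=C_d(S+y)\ni y$, a contradiction.
\end{proof}

\begin{lemma}\label{restrict}
Suppose that all doctors are substitutable and all standards are closed. If $Y\in\E$ and $Y\subseteq S$, then $(Y_h\cap\Gamma(S),\Gamma(S)_h)$ belongs to $\F_h$ and fits the ladder of Lemma \ref{basic}.
\end{lemma}

\begin{proof}
Since $\Gamma(S)\subseteq\Gamma(Y)$, this pair is the product of $(Y_h,\Gamma(Y)_h)$ and $(\emptyset,\Gamma(S)_h)$. Both belong to $\F_h$ and fit that ladder.
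\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $Y,Y'\in\E$, $S=Y\cup Y'$ and $Z=C_D(S)$. Then $Z=S\cap\Gamma(S)$ and $\Gamma(Z)=\Gamma(S)$. Hence $(Z_h,\Gamma(Z)_h)$ is the product of the pairs that Lemma \ref{restrict} gives for $Y$ and $Y'$. Thus $Z\in\E$, and $Z$ is the join by Lemma \ref{basic} (ii). The empty allocation is the minimum of the finite set $\E$. Therefore any two elements also have a meet, the join of their common lower bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Let $(Y,A),(Y',A')\in\F_h$ fit a common ladder and have product $(Z,B)\notin\F_h$.

\medskip\noindent\textbf{Step 1: the market.} For each $x\in X_h$, add contracts $u_x$ and $v_x$ between $x_D$ and two new hospitals. A doctor whose order in the ladder is $x_1,\dots,x_k$ has unit demand with list
\[
v_{x_1},\,u_{x_1},\,x_1,\ v_{x_2},\,u_{x_2},\,x_2,\ \dots,\ v_{x_k},\,u_{x_k},\,x_k,\ \emptyset.
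\]
Add a unit-demand doctor $d^*$. She has a contract $g_x$ with the hospital of $u_x$, for each $x$, and a contract $w$ with one more new hospital. She accepts all of these and ranks $w$ first. Each new hospital has quota one and accepts all its contracts. The hospital of $u_x$ prefers $g_x$ to $u_x$. In this market, $\succeq_D$ compares positions in the doctors' lists.

\medskip\noindent\textbf{Step 2: pairs as allocations.} For a pair $(P,R)$ that fits the ladder, define an allocation $[P,R]$ as follows. Doctor $d^*$ is unmatched. Any other doctor $d$, with $R_d=\{x_1,\dots,x_j\}$, holds $x_j$ if $P_d\ne\emptyset$. Otherwise she holds $v_{x_{j+1}}$, or nothing if $j=k$. Then $[P,R]_h=P$ and $\Gamma([P,R])_h=R$. Each new hospital is vacant or holds its only contract. Hence $[P,R]\in\E$ if and only if $(P,R)\in\F_h$.

Each doctor's assignment in $[Z,B]$ is the better of her assignments in $[Y,A]$ and $[Y',A']$. Indeed, if $|A_d|<|A'_d|$, she prefers $[Y,A]$ and $(Z_d,B_d)=(Y_d,A_d)$. The opposite case is symmetric. If $A_d=A'_d$, then $B_d=A_d$ and $Z_d=Y_d\cup Y'_d$, which again gives the better assignment.

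\medskip\noindent\textbf{Step 3: there is no join.} Obtain $V$ from $[Z,B]$ by replacing each $z\in Z$ with $v_z$. Obtain $U$ from $[Z,B]$ by replacing each $z\in Z$ with $u_z$ and adding $w$. Hospital $h$ is vacant in both, and no $g_x$ is desired at $U$. So $U$ and $V$ are envy-free upper bounds of $[Y,A]$ and $[Y',A']$.

Suppose that $[Y,A]$ and $[Y',A']$ have a join $J\in\E$. Every doctor ranks $J$ weakly above $[Z,B]$ and weakly below both $U$ and $V$. Thus $d^*$ is unmatched, the doctor of each $z\in Z$ holds $z$ or $u_z$, and the other doctors are assigned as in $[Z,B]$. Since $g_z$ is desired at $J$, we cannot have $u_z\in J$. Hence $J=[Z,B]\notin\E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Write $C=C_d$. A \emph{violation} in $T\subseteq X_d$ is a pair $(x,z)$ of distinct elements of $T$ with $x\in C(T)$ and $x\notin C(T-z)$. As $d$ is not substitutable, removing contracts one at a time shows that some set has a violation. Let $T$ be a minimal such set, so that $C$ is substitutable on each proper subset of $T$. Put $Y=C(T)$. By consistency, no contract of $T\setminus Y$ is desired at $Y$. Likewise, for a violation $(x,z)$, contract $x$ is not desired at $C(T-z)$. In the markets below, hospitals accept only the contracts mentioned.

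\medskip\noindent\textbf{Case 1: for some violation $(x,z)$ in $T$, the set $Y'=C(T-z)$ has no contract with $h=x_H$.} Add a doctor with a single acceptable contract $e$, which names $h$. All quotas are one. Hospital $h$ accepts $x$ and $e$, with $x\succ_h e$. Every other hospital accepts its contracts in $Y\cup Y'$, and prefers the one in $Y'$ if there are two.

Allocation $Y$ is envy-free, because no contract of $Y'\setminus Y$ is desired and $x\succ_h e$. Allocation $Y'+e$ is envy-free, because $x$ is not desired and each hospital other than $h$ is vacant or holds its best contract. Suppose that $J\in\E$ dominates both. Then $e\in J$. Also $J_d\subseteq T$, so consistency gives $J_d=C(J_d\cup Y)=Y$. Thus $h$ holds both $x$ and $e$, exceeding its quota. So the two allocations have no upper bound in $\E$.

\medskip\noindent\textbf{Case 2: there is no such violation.} Fix a violation $(x,z)$ in $T$, and put $h=x_H$ and $Y'=C(T-z)$. Let $x'\in Y'$ name $h$. Then $x'\ne x$, so $x'\notin Y$.

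We claim that $T=Y+x'$. Suppose that $s\in T\setminus Y$ and $s\ne x'$. By consistency, $x\in C(T-s)$. Substitutability on $T-s$ gives $x\in C(T-s-z)$, and substitutability on $T-z$ gives $x'\in C(T-s-z)$. Then $d$ chooses two contracts with $h$, which is impossible. This proves the claim.

Let $W=C(T-x)$. If some $y\in Y-x$ were not in $W$, then $(y,x)$ would be a violation. By the claim, $y$ is the only contract in $T$ with $y_H$, so we would be in Case 1. Hence $Y\subseteq W+x\subseteq T$, and $C(W+x)=Y$. In particular, $x$ is desired at $W$.

Add a unit-demand doctor with list $e',e,\emptyset$, where $e$ names $h$ and $e'$ names a new hospital that accepts it. Give $h$ quota two and the ranking $x'\succ_h x\succ_h e\succ_h\emptyset$. All other quotas are one, and each remaining hospital accepts its only contract in $T$, if any. The allocations
\[
Y'+e,\qquad W,\qquad Y+e,\qquad W+e'
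\]
are envy-free. Indeed, $x$ is not desired at the first, $x'$ is not desired at the third, and in the other two $h$ holds $\{x'\}$ or nothing. By consistency, and since $Y'\subseteq T-x$, each of the last two dominates each of the first two.

A join $J$ of the first two would satisfy $W+e'\succeq_D J\succeq_D W$ and $Y+e\succeq_D J\succeq_D Y'+e$. Antisymmetry, applied to each doctor, forces $J=W+e$. But $x$ is desired at $W+e$ and $x\succ_h e$, so $J\notin\E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
(i) Suppose that the standard is closed. Let $Y$ be a team and $Z\subseteq Y$. Let $A$ be either $Y$ or $Y+x$, where $x\in X_h\setminus Y$ does not challenge $Y$. Put $B=A\setminus(Y\setminus Z)$. The pairs $(Y,A)$ and $(\emptyset,B)$ belong to $\F_h$. They fit any ladder that lists $A\setminus Y$ first, then $Y$, and then the rest. Their product is $(Z,B)$. Taking $A=Y$ shows that $Z$ is a team, and taking $A=Y+x$ gives \eqref{mono}.

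Conversely, assume heredity and \eqref{mono}. Applying \eqref{mono} to singletons shows that
\begin{equation}\label{segment}
\text{a team that is fair in $A$ is an initial segment of $A$ under $\succ_h$.}
\end{equation}
Let $(Y,A),(Y',A')\in\F_h$ and $B=A\cap A'$. By \eqref{segment}, $Y\cap B$ and $Y'\cap B$ are initial segments of $B$. So their union is one of them, say $Y\cap B$, which is a team by heredity. No $x\in B\setminus Y$ challenges $Y$, so by \eqref{mono} none challenges $Y\cap B$. Thus the product belongs to $\F_h$. The ranking standard always satisfies \eqref{mono}.

(ii) Sufficiency follows from (i). Now let $h$ be simple, with a closed replacement standard. By (i), $h$ is hereditary, \eqref{segment} holds, and $x\notin Y$ challenges a team $Y$ whenever $x\succ_h y$ for some $y\in Y$. It remains to exclude that $x$ is worse than every member of $Y$ and yet $Y-y+x\succ_h Y$ for some $y\in Y$.

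Suppose that this happens, and put $A=Y+x$. The set $C_h(A)$ is a team that no replacement within $A$ improves, so it is an initial segment of $A$. It is better than the team $Y$, so it is not a subset of $Y$. Therefore $C_h(A)=A$, and all subsets of $A$ are teams. The best subset of $A$ of size $|Y|$ is then fair in $A$, and by \eqref{segment} it equals $Y$. This contradicts $Y-y+x\succ_h Y$.

(iii) Let $h$ be substitutable, and let $(Z,B)$ be the product of two fair pairs that fit a common ladder. Then $Z$ is an allocation. Substitutability gives $Z\subseteq C_h(B)$, and hence $C_h(Z)=Z$. So $Z$ is fair in $B$.

For the converse, let $A\subseteq X_h$, $Y=C_h(A)$ and $z\in A$. It is enough to show that $Y-z\subseteq C_h(A-z)$. If $z\notin Y$, this follows from consistency. Let $z\in Y$. By hypothesis $Y$ is a team, so $(Y,A)\in\F_h$. Both $(Y,A)$ and $(\emptyset,A-z)$ fit a ladder that lists $A\setminus Y$ first and $Y$ next. Their product is $(Y-z,A-z)$, and its fairness gives the inclusion.
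\end{proof}

\begin{proof}[Proof of Proposition \ref{limits}]
Given $A\subseteq X_h$, let the doctors accept exactly the contracts in $A$. Then $C_h(A)$ is stable and the set of desired contracts is $A$. So $C_h(A)$ is fair in $A$. If $Y$ is also fair in $A$, closedness makes $Y\cup C_h(A)$ a team. By consistency, $h$ chooses $C_h(A)$ from this team, which proves (i). For $B\subseteq A$, the product of $(C_h(A),A)$ and $(\emptyset,B)$ shows that $C_h(A)\cap B$ is fair in $B$. Together with (i), this gives (ii). Taking $B=\{x,y\}$ gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tarski}]
We use a familiar description of stability \citep[see][]{Yang}: if $C_D(Y)=Y$, then
\begin{equation}\label{stable}
Y\in\St\iff Y=C_H(\Gamma(Y)).
\end{equation}
Indeed, by substitutability any element of $C_H(\Gamma(Y))\setminus Y$ blocks $Y$. So a stable $Y$ satisfies $C_H(\Gamma(Y))\subseteq Y\subseteq\Gamma(Y)$, and consistency gives $C_H(\Gamma(Y))=C_H(Y)=Y$. The reverse implication follows from consistency.

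(i) Let $(Z,B)$ be the product of fair pairs $(Y,A)$ and $(Y',A')$ that fit a common ladder. By Theorem \ref{explicit} (iii), $Z$ is a team contained in $C_h(B)$. Take $x\in B\setminus Z$ and $y\in Z$, say $y\in Y$. Then $x\in A\setminus Y$, so $x\rhd y$ is impossible. Thus the standard is closed, and Theorem \ref{main} applies. By \eqref{stable} and the definition of $\rhd$, we have $\St\subseteq\E$.

(ii) Let $Y\in\E$, $A=\Gamma(Y)$ and $S=Y\cup O(Y)$. Then $S\subseteq C_H(A)$, and
\begin{equation}\label{offers}
\text{there are no $x\in A\setminus Y$ and $y\in S$ with $x\rhd y$.}
\end{equation}
For $y\in Y$, this is envy-freeness. For $y\in O(Y)$, the relation $x\rhd y$ would put $x$ in $C_H(A)\setminus Y$, contradicting the maximality of $y$.

Put $Z=\T(Y)$ and $B=\Gamma(Z)=\Gamma(S)\subseteq A$. Then $Z=S\cap B\subseteq C_H(B)$ by substitutability. As $Z$ is an allocation, each $Z_h$ is a team. Since $B\setminus Z\subseteq A\setminus Y$, \eqref{offers} gives $Z\in\E$. Consistency gives $Z\succeq_D Y$.

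For isotonicity, let $Y'\in\E$ with $Y\succeq_D Y'$, and define $A'$ and $S'$ accordingly. We have $A=\Gamma(Y\cup Y')\subseteq A'$ and $(Y\cup Y')\cap A=Y$. Hence $A\setminus Y\subseteq A'\setminus Y'$. Let $y\in(S'\cap A)\setminus Y$. Then $y\in C_H(A)$ by substitutability. By \eqref{offers} for $Y'$, no $x\in A\setminus Y$ has $x\rhd y$, so $y\in O(Y)$. This shows that $S'\cap A\subseteq S$, and therefore
\[
C_D(S\cup S')\subseteq(S\cup S')\cap A\subseteq S.
\]
Path independence and consistency yield $C_D(\T(Y)\cup\T(Y'))=C_D(S\cup S')=\T(Y)$.

(iii) As $\rhd$ is acyclic, \eqref{stable} shows that $Y\in\E$ is stable exactly when $O(Y)=\emptyset$. In that case $\T(Y)=Y$. Conversely, if $\T(Y)=Y$ and $y\in O(Y)$, consistency gives $C_D(Y+y)=Y$, contradicting $y\in\Gamma(Y)\setminus Y$. The iterates from $Y$ increase in a finite lattice, so they reach a stable allocation. By isotonicity, every stable allocation that dominates $Y$ dominates all of them.

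(iv) For a responsive hospital, $\rhd$ is $\succ_h$, and a team that is an initial segment of $A$ is contained in $C_h(A)$. So the revealed and ranking standards agree. For $Y\in\E$, the blocking contracts with $h$ are the acceptable contracts in $\Gamma(Y)_h\setminus Y$ if $h$ has a vacancy, and there are none otherwise. Thus $O(Y)$ consists of each hospital's best blocking contract. These are the offers that define the operator of \citet{BGJNO}.
\end{proof}

Two further lemmata are needed for Theorem \ref{compute}.

\begin{lemma}\label{dismiss}
Every closed standard has a dismissal rule. If the standard is also pairwise, the rule can name the worst contract of any unfair set.
\end{lemma}

\begin{proof}
Let $Y\subseteq A$ be an allocation. All pairs $(Z,A)$ with $Z\subseteq Y$ fit a ladder that lists $A\setminus Y$ first and $Y$ next. So the union of the subsets of $Y$ that are fair in $A$ is fair in $A$. If $Y$ is not fair, some $y\in Y$ lies outside this union. In the pairwise case, by \eqref{segment}, a fair subset containing the worst contract of $Y$ would be $Y$ itself.
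\end{proof}

The procedure in the next lemma is a form of deferred acceptance, related to the cutoff adjustment of \citet{KK}.

\begin{lemma}\label{greatest}
Under the hypotheses of Theorem \ref{compute}, each $S\subseteq X$ contains a greatest envy-free allocation $G(S)$, which can be found with $O(n^2)$ queries.
\end{lemma}

\begin{proof}
Start with $R=S$. Compute $Y=C_D(R)$ and the set $\Gamma(Y)=\Gamma(R)$ of desired contracts in all of $X$. If $Y\in\E$, stop. Otherwise, take $h$ such that $Y_h$ is not fair in $\Gamma(R)_h$, delete from $R$ the contract $y$ named by its dismissal rule, and repeat. There are at most $n+1$ rounds, each with $O(n)$ queries.

Suppose that $W\in\E$ and $W\subseteq R$ before a deletion. By Lemma \ref{restrict}, $W_h\cap\Gamma(R)$ is fair in $\Gamma(R)_h$. It is a subset of $Y_h$, so it does not contain $y$. Since $y\in\Gamma(R)$, we get $y\notin W$. Thus every envy-free $W\subseteq S$ stays inside $R$. By consistency, the final $Y=C_D(R)$ dominates each such $W$.
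\end{proof}

\begin{proof}[Proof of Theorem \ref{compute}]
For $Y\in\E$, put $\Lambda(Y)=Y\cup(X\setminus\Gamma(Y))$. By Lemma \ref{basic}, $C_D(\Lambda(Y))\subseteq\Lambda(Y)\cap\Gamma(Y)=Y$, so $C_D(\Lambda(Y))=Y$ by consistency. For $W\in\E$,
\begin{equation}\label{below}
Y\succeq_D W\iff W\subseteq\Lambda(Y).
\end{equation}
The implication from right to left is consistency. If $Y\succeq_D W$, then $\Gamma(Y)=\Gamma(Y\cup W)$ and $(Y\cup W)\cap\Gamma(Y)=Y$, which gives the other implication. In this case we also have $\Gamma(Y)\subseteq\Gamma(W)$. Hence $\Lambda(W)\subseteq\Lambda(Y)$, strictly if $W\ne Y$. So chains in $\E$ have at most $n+1$ elements.

(i) By \eqref{below}, $Y\wedge Y'=G(\Lambda(Y)\cap\Lambda(Y'))$.

(ii) We use the reverse search method of \citet{AF}.

\medskip\noindent\textbf{Step 1: a tree on $\E$.} For $W\in\E$ and $y\in W$, let $W^y=G(\Lambda(W)-y)$. By \eqref{below}, $W^y$ is strictly below $W$. Let $Y\in\E$ be strictly below $W$. Then $W\not\subseteq Y$, since otherwise $W=C_D(W\cup Y)=Y$. For any $y\in W\setminus Y$ we have $Y\subseteq\Lambda(W)-y$, and so $W^y\succeq_D Y$.

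Fix an order on $X$. Given $Y\in\E$ other than $G(X)$, start at $G(X)$ and repeatedly pass from $W$ to $W^y$, where $y$ is the first element of $W\setminus Y$. This strictly decreasing sequence stays above $Y$, and reaches it in at most $n$ steps. Call its penultimate term the parent of $Y$. Each parent is strictly above its child, so this defines a tree on $\E$ with root $G(X)$ and depth at most $n$.

\medskip\noindent\textbf{Step 2: traversing the tree.} Every child of $W$ has the form $W^y$. To find the children, compute these at most $n$ candidates, discard repetitions, and keep those whose parent is $W$. This takes $O(n^2)$ computations of $G$, and hence $O(n^4)$ queries. Traverse the tree depth first. On first reaching a node, output it and then compute its list of children. Each element of $\E$ is output once, and only one list is computed between consecutive outputs. Only the lists on the current branch need to be stored.
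\end{proof}

\begin{proof}[Proof of Proposition \ref{universal}]
Let $M$ be a finite set and let $\varphi:2^M\to2^M$ be isotone. For each $m\in M$, take hospitals $h_m$ and $h'_m$ with quota one, and contracts
\[
y_m=(d_1,h_m),\quad g_m=(d_2,h_m),\quad y'_m=(d_2,h'_m),\quad g'_m=(d_1,h'_m).
\]
Each hospital accepts both of its contracts and prefers $g_m$ or $g'_m$, respectively. For $S\subseteq X$, let $U(S)=\{m:y_m\in S\}$ and $U'(S)=\{m:y'_m\in S\}$. From $S$, doctor $d_1$ chooses every available $y_m$, and every available $g'_m$ with $m\notin\varphi(U(S))$. Doctor $d_2$ chooses every available $y'_m$, and every available $g_m$ with $m\notin U'(S)$. These choice functions are substitutable because $\varphi$ is isotone. They are consistent because rejected contracts do not affect $U(S)$ or $U'(S)$.

If $Y\in\E$, the better contract of a hospital that holds $y_m$ or $y'_m$ is not desired. Therefore
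\begin{equation}\label{post}
U(Y)\subseteq U'(Y)\subseteq\varphi(U(Y)).
\end{equation}
The contracts $y_m$ and $y'_m$ are always desired. So an allocation is stable exactly when each hospital holds its better contract if that contract is desired, and its other contract if not. The stable allocations are thus the sets
\[
Y^U=\{y_m,y'_m:m\in U\}\cup\{g_m,g'_m:m\notin U\},\qquad\text{where }\varphi(U)=U.
\]
For fixed points $U$ and $V$, we have $Y^U\succeq_D Y^V$ if and only if $U\supseteq V$.

(i) Given a finite lattice $L$, take $M=L$ and $U_l=\{m:l\not\le m\}$. This standard representation, also used by \citet{Danilov}, is an order embedding that takes joins to unions and the minimum to $\emptyset$. Let $\varphi(U)$ be the union of the sets $U_l$ contained in $U$. Its fixed points are the sets $U_l$, so $\St$ is isomorphic to $L$ and has minimum $Y^\emptyset$. Let $Y\in\E$ dominate $Y^\emptyset$. Since $\varphi(U)\subseteq U$ for all $U$, equality holds throughout \eqref{post}. Hence $Y=C_D(Y\cup Y^\emptyset)=Y^{U(Y)}\in\St$. So $\St$ is the interval of $\E$ above $Y^\emptyset$.

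(ii) Let $|M|=2k$. Put $\varphi(U)=\emptyset$ if $|U|\le k$, and $\varphi(U)=M$ otherwise. There are exactly two fixed points. For any $V$ of size $k$, changing $\varphi(V)$ to $V$ preserves isotonicity and creates a third. The answer to a query depends on the value of $\varphi$ at no more than one set. An algorithm that stops after fewer than $\binom{2k}{k}$ queries therefore gives the same output in the original market and in one of the modified markets. It is wrong in at least one of them.
\end{proof}

\end{document}
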